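\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dtet}{\,\mathrm{d}\theta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral convergence on thin infinite trees]
{A short proof of spectral convergence for Schr\"odinger operators on
thin infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinchover, Wolansky and Zelig showed that the eigenvalues of a
Schr\"odinger operator on an $\eps$-inflated regular tree of finite
radius tend, as $\eps\to0$, to those of a weighted operator on the
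one-dimensional tree. We give a short proof of this theorem. All the
inflated trees are rescaled to one model tree, on which a local
Poincar\'e inequality yields a compact embedding. The discreteness of
the spectra and the convergence of the eigenvalues and eigenfunctions
all follow from this embedding. The volume may be finite or infinite,
and two structural hypotheses of the original proof are not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider an infinite regular rooted tree $T_1$ of finite radius.
Replacing its edges by tubes and its vertices by connectors, of width
$\eps\delta^j$ in generation $j$, produces an $N$-dimensional tree
$T_N^\eps$, whose volume may be infinite. We are concerned with the
operator
\begin{equation}\label{Leps}
 L_\eps:=-\Delta+W_\eps \qquad\text{on } T_N^\eps,
\end{equation}
with the Dirichlet condition at the root and the Neumann condition on
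the lateral boundary, and with its formal limit
\begin{equation}\label{Lbar}
 \overline{L}f:=-\frac1\rho(\rho f')'+Wf \qquad\text{on } T_1 .
\end{equation}
The weight $\rho$ is the rescaled area of the cross section, and $W$ is
the limit of the cross-sectional means of $W_\eps$.

The main theorem of Pinchover, Wolansky and Zelig
\cite[Theorem~6.10]{PWZ} says that both spectra are discrete, and that
for every $m$ the $m$-th eigenvalue of $L_\eps$ tends to the $m$-th
eigenvalue of $\overline L$. For the Laplacian, they also prove that the
projections of eigenfunctions to $T_1$ converge
\cite[Theorem~7.2]{PWZ}. We reprove these statements as
Theorems~\ref{thmdisc}, \ref{thmmain} and~\ref{thmfun}.

For finite graphs, eigenvalue convergence is due to Rubinstein and
Schatzman \cite{RS} and to Kuchment and Zeng \cite{KZ}; Exner and Post
\cite{EP} treat graph-like manifolds. These authors transplant test
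functions in both directions and estimate the errors in the Rayleigh
quotients. Post \cite{Post} allows infinite graphs, but requires a
positive lower bound on the edge lengths, which fails here. Saito
\cite{Saito} studies limits of resolvents on planar domains that shrink
to trees.

As far as we know, \cite{PWZ} contains the only earlier proof for the
present trees. It obtains discreteness on $T_1$ from a decomposition
into symmetric functions, as in Solomyak's work \cite{Sol}, and on
$T_N^\eps$ from a diffeomorphism onto a straightened tree. It then uses
two transplantation maps to trap the eigenvalues between those of two
auxiliary families of operators on $T_1$. A further theorem gives the
convergence of the auxiliary spectra, and the eigenfunctions need a
separate argument.

Our proof uses none of these steps. It rests on three observations.
\begin{enumerate}
\item After rescaling, all the operators $L_\eps$ have the same form
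domain, a Sobolev space on a model tree $T$ that does not depend on
$\eps$. This space embeds compactly in $L^2(T)$.
\item The form domain of $\overline L$ is a subspace of it, namely the
functions that are constant on connectors and on cross sections.
\item The singular terms of the rescaled form vanish on this subspace,
and they force every weak limit of functions of bounded energy into it.
\end{enumerate}
One can therefore pass to the limit directly in the eigenvalue equation.
The third observation is a change of variables, and the first two come
from one inequality on a tube and an adjacent connector. In particular,
no estimate at the connectors or at the ends of the tree has to be made
uniform in $\eps$.

\begin{remark}
We do not assume the growth condition on the total cross section in
\cite[Theorem~4.2]{PWZ}, which amounts to $k\delta^{N-1}\ge1$ for
branching number $k$. Nor do we need the straightening diffeomorphism of
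\cite[Assumptions~4.4]{PWZ}, or any symmetry of the potential.
\end{remark}

Rescaling a thin domain and then arguing by compactness is a classical
idea; see Hale and Raugel \cite{HR}, and Prizzi and Rybakowski
\cite{PR}, whose limit problem also lives on a closed subspace of $H^1$.
Kuroda \cite{Kur} applies a related variational argument to bounded thin
networks. A fixed manifold with an $\eps$-dependent metric, constant
extension to the connectors, and mean values over the connectors are
used in \cite{EP,Post}. For one-dimensional self-similar weighted trees,
a compact embedding was proved by Joly, Kachanovska and Semin
\cite{JKS}. What we add is the treatment of the infinite
$N$-dimensional model tree, which makes the classical scheme applicable.

Section~\ref{secprel} describes the trees and the operators.
Section~\ref{seclocal} contains the local inequality and
Section~\ref{secdisc} the compact embedding. The proof is completed in
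Section~\ref{secconv}. Section~\ref{secfurther}, which that proof does
not use, gives counterparts of two intermediate results of \cite{PWZ}.

\section{Preliminaries}\label{secprel}
\subsection{Notation and standard facts}
\begin{enumerate}
\item Functions are real valued. For a bilinear form we write
$q[u]:=q(u,u)$. The letter $C$ denotes constants that do not depend on
$\eps$, on the edge, or on the function being estimated.
\item Let $G$ be a bounded connected Lipschitz domain. Then
$H^1(G)\subset L^2(G)$ is compact (Rellich's theorem). If $a$ is the
mean of $u\in H^1(G)$, the Poincar\'e and trace inequalities give
\begin{equation}\label{PT}
 \int_G(u-a)^2+\int_{\partial G}(u-a)^2\le C_G\int_G|\nabla u|^2 .
\end{equation}
\end{enumerate}
Apart from these facts we use only elementary Hilbert space theory,
including the min-max principle.

\subsection{The tree $T_1$ and its inflation}
\begin{enumerate}
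\item One edge leaves the root $O$, and $k\ge1$ edges leave every other
vertex. There are $k^j$ edges of generation $j\ge0$, each of length
$\ell_j$. We write $e=(v,w)$, where $v$ is the endpoint nearer to $O$,
and denote arc length by $\theta$. When an edge $e$ is under discussion,
$j$ is its generation.
\item We are given $N\ge2$, $0<\delta<1$, and bounded connected
Lipschitz domains $\Omega\subset\R^{N-1}$ and $V\subset\R^N$. The
boundary of $V$ contains disjoint flat sections $S_0,\dots,S_k$, where
$S_0$ is a copy of $\Omega$ and the others are copies of $\delta\Omega$.
The center of $V$ is at distance $d_i>0$ from $S_i$.
\item To build $T_N^\eps$, replace the far end $w$ of each edge
$e=(v,w)$ by a \emph{connector}, a copy of $\eps\delta^jV$. It covers a
star in $T_1$ whose arms have lengths $\eps\delta^jd_i$. The part
$e^\eps$ of $e$ that is not covered by stars is replaced by the
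\emph{tube} $e^\eps\times\eps\delta^j\Omega$. Tubes and connectors are
glued along their sections, in the same way for all $\eps$. The
\emph{root section} is $\{O\}\times\eps\Omega$.
\item As in \cite{PWZ}, the construction is possible for $\eps=1$; that
is, the stars do not overlap. We take $0<\eps<1$. Consequently,
\begin{equation}\label{geom}
 d_0\delta^j\le\ell_j,\qquad
 \kappa_\eps:=|e^\eps|/|e|\in[1-\eps,1].
\end{equation}
Let $\tau_\eps:e\to e^\eps$ be the increasing affine bijection. Its slope
is $\kappa_\eps$, and it moves points by at most $\eps\ell_j$.
\item The weight $\rho$ equals $\rho_e:=\delta^{(N-1)j}|\Omega|$ on $e$.
For a function $u$ on a tube, $\overline u(\theta)$ is its mean over the
cross section at $\theta$.
\end{enumerate}

\begin{assumption}\label{ass}
The radius $R:=\sum_j\ell_j$ is finite. The potentials $W_\eps$ are
measurable and uniformly bounded, and $\overline{W_\eps}\to W$ almost
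everywhere on $T_1$ as $\eps\to0$.
\end{assumption}

These assumptions are in force throughout. They include the potentials
obtained in \cite{PWZ} by rescaling a fixed bounded function. Adding a
constant, we may suppose that $0\le W_\eps\le C$.

\subsection{The model tree}
The tree $T$ is glued in the same pattern from the connectors
$V_w:=\delta^jV$ and the tubes of \emph{full} length
$E_e:=e\times\delta^j\Omega$, with coordinates $(\theta,s)$. We put
$V_O:=\emptyset$. Let $\cE$ be the union of the tubes and $\cV$ the union
of the connectors. By \eqref{geom},
\begin{equation}\label{vol}
 |V_w|\le C|E_e|=C\ell_j\rho_e \qquad\text{for } e=(v,w).
\end{equation}
The map $\pi:T\to T_1$ sends $(\theta,s)\in E_e$ to $\theta\in e$ and
collapses $V_w$ to $w$.

\subsection{Function spaces and operators}
\begin{enumerate}
\item A function on $T$ or $T_N^\eps$ is \emph{admissible} if it is
$H^1$ on each tube and connector, its two traces agree on each glued
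section, and it vanishes on the root section. A function on $T_1$ is
admissible if it is continuous, is $H^1$ on each edge, and vanishes at
$O$.
\item For each of these trees $X$, let $H(X)$ be the Hilbert space of
admissible functions with finite $H^1$-norm. On $T_1$ the measure is
$\rho\dtet$, and we write $\langle\cdot,\cdot\rangle_\rho$ and
$\|\cdot\|_\rho$ for the $L^2$ product and norm. On $T$, $\|\cdot\|$ is
the $L^2$-norm.
\item $H_0(X)$ is the closure in $H(X)$ of the functions of \emph{finite
support}, those that vanish beyond some generation.
\item The symbol $\cH$ stands either for $H_0$ (\emph{Dirichlet ends})
or for $H$ (\emph{free ends}), with the same choice on all the trees.
\item $L_\eps$ is the selfadjoint operator of the form
$\int(|\nabla U|^2+W_\eps U^2)$ on $\cH(T_N^\eps)$, and $\overline L$ is
that of the form
\[
 q(f,h):=\int_{T_1}(f'h'+Wfh)\rho\dtet,\qquad f,h\in\cH(T_1).
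\]
The weighted Kirchhoff conditions are the natural vertex conditions of
$q$.
\end{enumerate}

\begin{remark}
The proofs in \cite{PWZ} use Dirichlet ends. Since the definition of the
$N$-dimensional space there can also be read as giving free ends, we
treat both. The two choices must not be mixed. For example, if
$k\delta^{N-1}=1$ and $W=0$, averaging over the rays from $O$ shows that
the lowest eigenvalue of $\overline L$ is $\pi^2/R^2$ for Dirichlet ends
and $\pi^2/(4R^2)$ for free ends.
\end{remark}

\section{Behavior of functions on the model tree}\label{seclocal}
For an admissible $u$ on $T$, let $a_v$ be the mean of $u$ over $V_v$,
with $a_O:=0$. For $e=(v,w)$ put
\[
 D_e:=\int_{V_v\cup E_e\cup V_w}|\nabla u|^2,
 \qquad\text{so that}\quad \sum_eD_e\le(k+1)\|\nabla u\|^2 .
\]

\begin{lemma}\label{lemlocal}
If $x$ is either endpoint of $e=(v,w)$, then
\begin{equation}\label{local}
 \int_{E_e\cup V_x}(u-a_x)^2\le C\ell_j^2D_e .
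\end{equation}
Consequently,
\begin{align}
 \rho_e(a_w-a_v)^2&\le C\ell_jD_e,\label{jump}\\
 \ell_j\rho_ea_w^2&\le C\int_{E_e}u^2+C\ell_j^2D_e,\label{abyu}\\
 \int_{E_e\cup V_w}u^2&\le C\ell_j\rho_ea_w^2+C\ell_j^2D_e.\label{ubya}
\end{align}
\end{lemma}
\begin{proof}
Let $S$ be the end section of $E_e$ at $x$. If $x\ne O$, then $V_x$ is a
copy of $rV$ with $r\le\delta^{j-1}\le C\ell_j$. Scaling \eqref{PT} gives
\begin{equation}\label{scaled}
 \int_{V_x}(u-a_x)^2+\ell_j\int_S(u-a_x)^2
 \le C\ell_j^2\int_{V_x}|\nabla u|^2 .
\end{equation}
If $x=O$, both sides vanish. Integration along the lines $s=\text{const}$
gives
\[
 \int_{E_e}(u-a_x)^2\le2\ell_j\int_S(u-a_x)^2
 +2\ell_j^2\int_{E_e}|\partial_\theta u|^2 ,
\]
and \eqref{local} follows. The other three estimates follow from
\eqref{local}, \eqref{vol} and the triangle inequality in $L^2$. For
\eqref{jump}, write $a_w-a_v=(u-a_v)-(u-a_w)$ on $E_e$.
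\end{proof}

Next we locate the form domain of $\overline L$ inside $\cH(T)$. Set
\[
 \sigma[u]:=\int_{\cE}|\nabla_su|^2+\int_{\cV}|\nabla u|^2 .
\]

\begin{lemma}\label{lemsub}
The map $f\mapsto f\circ\pi$ is an isomorphism of $\cH(T_1)$ onto the
subspace $\{u\in\cH(T)\mid\sigma[u]=0\}$.
\end{lemma}
\begin{proof}
Since $\Omega$ and $V$ are connected, the admissible $u$ with
$\sigma[u]=0$ are exactly the functions $f\circ\pi$ with $f$ admissible.
For these, $\|\nabla u\|=\|f'\|_\rho$ and $\int_{\cE}u^2=\|f\|_\rho^2$.
By \eqref{abyu} and \eqref{ubya}, the $H^1$-norms of $u$ and $f$ are
therefore equivalent. This settles the case of free ends, and shows that
$f\in H_0(T_1)$ implies $f\circ\pi\in H_0(T)$.

For the converse, let $Iu$ be the function on $T_1$ that is affine on
each edge and equals $a_v$ at each vertex $v$. By \eqref{jump} and
\eqref{abyu}, the map $I:H(T)\to H(T_1)$ is bounded. It preserves finite
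support, so it maps $H_0(T)$ into $H_0(T_1)$. Suppose that
$u=f\circ\pi\in H_0(T)$. The function $f-Iu\in H(T_1)$ vanishes at every
vertex, so it is the limit in $H(T_1)$ of its truncations to finitely
many generations. Hence $f=Iu+(f-Iu)\in H_0(T_1)$.
\end{proof}

From now on we identify $f$ with $f\circ\pi$, so that $\cH(T_1)$ is a
closed subspace of $\cH(T)$.

\section{Discreteness of the spectra}\label{secdisc}
\begin{lemma}\label{lemcomp}
The embedding $H(T)\subset L^2(T)$ is compact, and
$\|u\|\le C\|\nabla u\|$ for all $u\in H(T)$.
\end{lemma}
\begin{proof}
Put $\gamma:=k\delta^{N-1}$. Let $A_j$ be the root mean square of $a_w$
over the $k^j$ edges $(v,w)$ of generation $j$, and let $A_{-1}:=0$. The
root mean square of $a_v$ over the same edges is $A_{j-1}$. Thus the
triangle inequality and \eqref{jump} give
\[
 |A_j-A_{j-1}|^2\le C\ell_j\gamma^{-j}\sum_{\mathrm{gen}(e)=j}D_e .
\]
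By the Cauchy--Schwarz inequality and $\sum_n\ell_n=R$,
\begin{equation}\label{tele}
 |A_j-A_i|^2\le C\|\nabla u\|^2\max_{i<n\le j}\gamma^{-n}
 \qquad(-1\le i<j).
\end{equation}
We claim that there is a summable sequence $c_j\ge\ell_j$, independent
of $u$, such that
\begin{equation}\label{claim}
 \ell_j\gamma^jA_j^2\le Cc_j\|\nabla u\|^2 .
\end{equation}

If $\sum_j\ell_j\gamma^j<\infty$, take $i=-1$ in \eqref{tele}. This gives
\eqref{claim} with $c_j=\ell_j\max(1,\gamma^j)$.

If $\sum_j\ell_j\gamma^j=\infty$, then $\gamma>1$. Summing \eqref{abyu}
over all edges shows that $\sum_j\ell_j\gamma^jA_j^2<\infty$, so
$A_j\to0$ along a subsequence. Along it, \eqref{tele} yields
$A_i^2\le C\gamma^{-i}\|\nabla u\|^2$. This is \eqref{claim} with
$c_j=\ell_j$.

Let $T^{(n)}$ be the union of the sets $E_e\cup V_w$ over all edges
$e=(v,w)$ of generation at least $n$. By \eqref{ubya} and \eqref{claim},
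\[
 \int_{T^{(n)}}u^2\le C\|\nabla u\|^2\sum_{j\ge n}c_j .
\]
For $n=0$ this is the asserted inequality. As $n\to\infty$, the right
side tends to zero uniformly on the unit ball of $H(T)$. Since
$T\setminus T^{(n)}$ consists of finitely many bounded Lipschitz
domains, compactness follows from Rellich's theorem.
\end{proof}

Define $\Phi_\eps:T\to T_N^\eps$ as the dilation by $\eps$ on each
connector, and by $(\theta,s)\mapsto(\tau_\eps(\theta),\eps s)$ on each
tube. Both are the dilation by $\eps$ on the glued sections, so
$\Phi_\eps$ respects the gluing. Its Jacobian is
$\eps^{N-1}\omega_\eps$, where $\omega_\eps=\kappa_\eps$ on $\cE$ and
$\omega_\eps=\eps$ on $\cV$. After the substitution $u=U\circ\Phi_\eps$
and division by $\eps^{N-1}$, the $L^2$ product and the form of $L_\eps$
become
\begin{equation}\label{forms}
\begin{split}
 \langle u,z\rangle_\eps&:=\int_Tuz\,\omega_\eps,\\
 q_\eps(u,z)&:=\int_{\cE}\kappa_\eps^{-1}\partial_\theta u\,\partial_\theta z
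 +\frac1{\eps^2}\int_{\cE}\kappa_\eps\nabla_su\cdot\nabla_sz\\
 &\qquad+\frac1\eps\int_{\cV}\nabla u\cdot\nabla z
 +\int_T(W_\eps\circ\Phi_\eps)\,uz\,\omega_\eps .
\end{split}
\end{equation}

\begin{theorem}\label{thmdisc}
The operators $L_\eps$ and $\overline L$ have compact resolvents, and
hence purely discrete spectra.
\end{theorem}
\begin{proof}
For fixed $\eps$, \eqref{geom} and \eqref{forms} show that
$U\mapsto U\circ\Phi_\eps$ is an isomorphism of $L^2(T_N^\eps)$ onto
$L^2(T)$ and of $\cH(T_N^\eps)$ onto $\cH(T)$. So the form domain of
$L_\eps$ embeds compactly by Lemma~\ref{lemcomp}. The same holds for
$\overline L$, since $\cH(T_1)\subset\cH(T)$ and
$\|f\|_\rho\le\|f\circ\pi\|$.
\end{proof}

\section{Convergence of the spectra and of the eigenfunctions}
\label{secconv}
Let $\lambda_1^\eps\le\lambda_2^\eps\le\cdots$ and
$\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $L_\eps$ and
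$\overline L$, repeated according to multiplicity. We regard the
eigenfunctions of $L_\eps$ as elements of $\cH(T)$. From now on
$\eps\le1/2$. Then $\kappa_\eps\ge\eps$, so \eqref{forms} gives
\begin{equation}\label{coer}
 q_\eps[u]\ge\int_{\cE}|\partial_\theta u|^2+\frac1\eps\,\sigma[u]
 \ge\|\nabla u\|^2 .
\end{equation}
Below, $\eps\to0$ along a sequence, and $\rightharpoonup$ denotes weak
convergence in $\cH(T)$.

\begin{lemma}\label{lemlim}
\begin{enumerate}
\item If $q_\eps[u_\eps]$ is bounded, then along a subsequence
$u_\eps\rightharpoonup f$ for some $f\in\cH(T_1)$.
\item If $u_\eps\rightharpoonup f$ and $z_\eps\rightharpoonup h$, where
$f,h\in\cH(T_1)$, then
\[
 \langle u_\eps,z_\eps\rangle_\eps\to\langle f,h\rangle_\rho,
 \qquad q_\eps(u_\eps,h)\to q(f,h).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. By \eqref{coer} and Lemma~\ref{lemcomp}, $u_\eps$ is bounded in
$\cH(T)$ and $\sigma[u_\eps]\to0$. A weak limit $f$ satisfies
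$\sigma[f]=0$ by lower semicontinuity, so Lemma~\ref{lemsub} applies.

2. By Lemma~\ref{lemcomp}, $u_\eps\to f$ and $z_\eps\to h$ in $L^2(T)$.
Also, $\omega_\eps$ tends uniformly to the indicator function of $\cE$.
This gives the first limit. In $q_\eps(u_\eps,h)$ the second and third
terms are zero because $\sigma[h]=0$, and the first tends to
$\langle f',h'\rangle_\rho$. The last term equals
\[
 \int_{T_1}\kappa_\eps(\overline{W_\eps}\circ\tau_\eps)\,fh\rho\dtet+o(1).
\]
The functions $\kappa_\eps(\overline{W_\eps}\circ\tau_\eps)$ are uniformly
bounded. Their integrals over any subinterval $J$ of an edge equal
$\int_{\tau_\eps(J)}\overline{W_\eps}$, and so tend to $\int_JW$.
Approximating $fh\rho$ in $L^1(T_1)$ by step functions, we see that the
last term tends to $\langle Wf,h\rangle_\rho$.
\end{proof}

\begin{theorem}\label{thmmain}
For every $m\in\mathbb N$,
\[
 \lim_{\eps\to0}\lambda_m^\eps=\mu_m .
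\]
\end{theorem}
\begin{proof}
Let $F\subset\cH(T_1)\subset\cH(T)$ be the span of the first $m$
eigenfunctions of $\overline L$. By Lemma~\ref{lemlim}(2), the forms
$q_\eps$ and $\langle\cdot,\cdot\rangle_\eps$ converge on this
finite-dimensional space to $q$ and $\langle\cdot,\cdot\rangle_\rho$.
The min-max principle gives $\limsup\lambda_m^\eps\le\mu_m$.

Now let $u_1^\eps,\dots,u_m^\eps$ be eigenfunctions for
$\lambda_1^\eps,\dots,\lambda_m^\eps$, orthonormal with respect to
$\langle\cdot,\cdot\rangle_\eps$. The numbers
$q_\eps[u_i^\eps]=\lambda_i^\eps$ are bounded. By Lemma~\ref{lemlim}(1),
every sequence $\eps\to0$ has a subsequence along which
$\lambda_i^\eps\to\lambda_i$ and $u_i^\eps\rightharpoonup f_i\in\cH(T_1)$
for $i\le m$. By Lemma~\ref{lemlim}(2), the $f_i$ are orthonormal, and
the identity
$q_\eps(u_i^\eps,h)=\lambda_i^\eps\langle u_i^\eps,h\rangle_\eps$ becomes
\begin{equation}\label{limeq}
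 q(f_i,h)=\lambda_i\langle f_i,h\rangle_\rho\qquad\forall h\in\cH(T_1).
\end{equation}
So $\overline L$ has $m$ orthonormal eigenfunctions with eigenvalues at
most $\lambda_m$. Hence $\mu_m\le\lambda_m$, which proves that
$\liminf\lambda_m^\eps\ge\mu_m$.
\end{proof}

The projection $P^\eps U$ of \cite{PWZ} is the function on $T_1$ that
equals $\overline U$ on each $e^\eps$. At each point of a star, it is a
convex combination of its values at the tips of that star. The choice of
the coefficients plays no role below.

\begin{theorem}\label{thmfun}
Let $U_\eps$ be eigenfunctions of $L_\eps$ with
$\int_{T_N^\eps}U_\eps^2=\eps^{N-1}$, whose eigenvalues tend to
$\lambda\in\R$. Along a subsequence, $P^\eps U_\eps$ converges locally
uniformly on $T_1$ to a normalized eigenfunction of $\overline L$ with
eigenvalue $\lambda$.
\end{theorem}
\begin{proof}
Put $u_\eps:=U_\eps\circ\Phi_\eps$, so that
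$\langle u_\eps,u_\eps\rangle_\eps=1$. As in the derivation of
\eqref{limeq}, along a subsequence $u_\eps\rightharpoonup f$, where
$\|f\|_\rho=1$ and $\overline Lf=\lambda f$. On each closed edge $e$, the
means $\overline{u_\eps}=(P^\eps U_\eps)\circ\tau_\eps$ converge to $f$
weakly in $H^1(e)$, and therefore uniformly. Since $f$ is continuous and
$\tau_\eps$ tends uniformly to the identity,
$\sup_{e^\eps}|P^\eps U_\eps-f|\to0$. In particular, the values at the
tips of the star at $v$ all tend to $f(v)$, and so do their convex
combinations.
\end{proof}

\section{Further results}\label{secfurther}
\subsection{Width-weighted operators}
The following statement contains \cite[Theorem~5.4]{PWZ}.

\begin{proposition}
Let $\rho$ be any weight on $T_1$ for which $\overline L$ has compact
resolvent. Suppose that $C^{-1}\rho\le\rho_{i,n}\le C\rho$ for $i=1,2$,
that $|W_n|\le C$, and that $\rho_{i,n}\to\rho$ and $W_n\to W$ almost
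everywhere. Then the $m$-th eigenvalue of
$f\mapsto-\rho_{2,n}^{-1}(\rho_{1,n}f')'+W_nf$ tends to $\mu_m$.
\end{proposition}
\begin{proof}
We may assume that $W_n\ge1$. It suffices to check Lemma~\ref{lemlim},
with $\cH(T_1)$ in place of $\cH(T)$, for the forms
$\int(f'h'\rho_{1,n}+W_nfh\rho_{2,n})$ and the products
$\int fh\rho_{2,n}$; the proof of Theorem~\ref{thmmain} then applies
unchanged. Part~(1) holds because these forms are uniformly equivalent
to the squared norm of $\cH(T_1)$. Part~(2) follows from the compact
embedding and dominated convergence, which gives in particular
$\|(\rho_{1,n}/\rho-1)h'\|_\rho\to0$.
\end{proof}

\subsection{$\eps$-dependent bounds}
In \cite[Theorem~6.8]{PWZ}, $\lambda_m^\eps$ is compared with the
eigenvalues of auxiliary operators on $T_1$, with errors $O(\eps)$ from
above and $O(\sqrt\eps)$ from below. The model tree gives a comparison
with a single operator and an error $O(\eps)$ on both sides. The map
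$\Pi$ in the proof is adapted from \cite{EP,Post}.

\begin{proposition}
Let $\mu_m^\eps$ be the $m$-th eigenvalue of $\overline L$ with $W$
replaced by $\overline{W_\eps}\circ\tau_\eps$. Then
$|\lambda_m^\eps-\mu_m^\eps|\le C_m\eps$ for all small $\eps$. In
particular, $|\lambda_m^\eps-\mu_m|\le C_m\eps$ for the Laplacian.
\end{proposition}
\begin{proof}
Constants may now depend on $m$. Let $\tilde q$ be the form of the
modified operator. By \eqref{forms} and Lemma~\ref{lemsub}, for
$f\in\cH(T_1)$,
\begin{equation}\label{close}
 \bigl|q_\eps[f]-\tilde q[f]\bigr|
 +\bigl|\langle f,f\rangle_\eps-\|f\|_\rho^2\bigr|
 \le C\eps\|f\|_{H(T_1)}^2 .
\end{equation}
Since $\mu_m^\eps$ is bounded, the min-max principle gives
$\lambda_m^\eps\le\mu_m^\eps+C\eps$.

For $u\in\cH(T)$ set $\Pi u:=\overline u+\zeta$, where $\zeta$ is affine
on each edge and is chosen so that $\Pi u(x)=a_x$ at both endpoints $x$.
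By \eqref{scaled},
$\rho_e\zeta(x)^2\le C\ell_j\int_{V_x}|\nabla u|^2$. Together with the
Poincar\'e inequalities on $\Omega$ and $V$, this gives
\begin{equation}\label{Pi}
 \|\zeta\|_\rho+\|\zeta'\|_\rho+\|u-\Pi u\|\le C\sigma[u]^{1/2}.
\end{equation}
Thus $\Pi$ is bounded in the $H^1$-norms. It preserves finite support,
so it maps $\cH(T)$ into $\cH(T_1)$.

Let $u=u_i^\eps$ with $i\le m$. By \eqref{coer} and Lemma~\ref{lemcomp},
$u$ is bounded in $\cH(T)$ uniformly in $\eps$. The function
$z:=u-\Pi u$ satisfies $\sigma[z]=\sigma[u]$ and
$\overline{\partial_\theta z}=-\zeta'$. Hence, by \eqref{coer} and
\eqref{Pi},
\[
 \eps^{-1}\sigma[u]\le q_\eps[z]
 =\lambda_i^\eps\langle u,z\rangle_\eps-q_\eps(\Pi u,z)
 \le C\sigma[u]^{1/2}.
\]
So $\sigma[u]^{1/2}\le C\eps$. As $\sigma^{1/2}$ is a seminorm, such a
bound holds for every $u$ in the span of $u_1^\eps,\dots,u_m^\eps$ with
$\langle u,u\rangle_\eps=1$. For these $u$, \eqref{Pi} and the inequality
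$\rho\,|\overline u'|^2\le\int|\partial_\theta u|^2\,\mathrm ds$ give
\[
 \langle\Pi u,\Pi u\rangle_\eps\ge1-C\eps,\qquad
 q_\eps[\Pi u]\le q_\eps[u]+C\eps\le\lambda_m^\eps+C\eps .
\]
For small $\eps$, $\Pi$ is therefore injective on this span. Now
\eqref{close} and the min-max principle yield
$\mu_m^\eps\le\lambda_m^\eps+C\eps$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{EP} P.~Exner and O.~Post, Convergence of spectra of graph-like
thin manifolds, \emph{J. Geom. Phys.} \textbf{54} (2005), 77--115.

\bibitem{HR} J.~K.~Hale and G.~Raugel, Reaction-diffusion equation on
thin domains, \emph{J. Math. Pures Appl.} \textbf{71} (1992), 33--95.

\bibitem{JKS} P.~Joly, M.~Kachanovska and A.~Semin, Wave propagation in
fractal trees. Mathematical and numerical issues, \emph{Netw. Heterog.
Media} \textbf{14} (2019), 205--264.

\bibitem{KZ} P.~Kuchment and H.~Zeng, Convergence of spectra of
mesoscopic systems collapsing onto a graph, \emph{J. Math. Anal. Appl.}
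\textbf{258} (2001), 671--700.

\bibitem{Kur} H.~Kuroda, The Mosco convergence of Dirichlet forms
approximating the Laplace operators with the delta potential on thin
domains, arXiv:1106.5476.

\bibitem{PWZ} Y.~Pinchover, G.~Wolansky and D.~Zelig, Spectral
properties of Schr\"odinger operators defined on $N$-dimensional
infinite trees, arXiv:math/0608716.

\bibitem{Post} O.~Post, Spectral convergence of non-compact
quasi-one-dimensional spaces, arXiv:math-ph/0512081.

\bibitem{PR} M.~Prizzi and K.~P.~Rybakowski, The effect of domain
squeezing upon the dynamics of reaction-diffusion equations,
\emph{J. Differential Equations} \textbf{173} (2001), 271--320.

\bibitem{RS} J.~Rubinstein and M.~Schatzman, Variational problems on
multiply connected thin strips. I: Basic estimates and convergence of
the Laplacian spectrum, \emph{Arch. Ration. Mech. Anal.} \textbf{160}
(2001), 271--308.

\bibitem{Saito} Y.~Saito, The limiting equation for Neumann Laplacians
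on shrinking domains, \emph{Electron. J. Differential Equations}
\textbf{2000}, no.~31, 1--25.

\bibitem{Sol} M.~Solomyak, On the spectrum of the Laplacian on regular
metric trees, \emph{Waves Random Media} \textbf{14} (2004), S155--S171.
\end{thebibliography}
\end{document}
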